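# Finite-Gap Energy Levels of Periodic Magnetic Schrödinger Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi curves of a smooth doubly periodic Schrödinger operator with nonzero magnetic field are shown to have infinite genus at all but countably many energies. This reduces the problem of operators that are finite-gap at all energies to the purely potential case, studied by Feldman, Knörrer and Trubowitz. An operator with nonzero magnetic field has at most one algebro-geometric level in the sense of Dubrovin, Krichever and Novikov. Nevertheless, there is a smooth Pauli operator with two Fermi curves of finite genus.

## 1 Introduction

Two-dimensional Schrödinger operators that are finite-gap on one energy level were introduced by Dubrovin, Krichever and Novikov [5]. They have the form
$$L=(-i\nabla-A)^2+V, \tag{1}$$
where $A=(A_1,A_2)$ and $V$ are doubly periodic. The magnetic field $B=\partial_xA_2-\partial_yA_1$ then has zero flux through a period cell.

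The Floquet solutions of $L\psi=E\psi$ are parametrized by a complex curve $F_E$, the Fermi curve. The words "finite-gap on the level $E$" are used in two senses:

- the normalization of $F_E$ has finite genus (see [17, §1]);
- the equation $L\psi=E\psi$ is solved by a two-point Baker–Akhiezer function on an algebraic curve (see [5, 18]).

In the second case we call the level algebro-geometric. The construction of [5] provides one such level, and it generically gives $B\not\equiv0$. The basic question is how many finite-gap levels one operator can have. The following results are known.

In [7] it is proved that a real periodic potential which is finite-gap at all energies is a sum of one-dimensional potentials in orthogonal directions. This confirms a conjecture usually attributed to Novikov. The operators in [7] have no magnetic field.

In [17] chains of Laplace transformations are used to construct operators with two exactly solvable levels. These operators have nonzero flux, so they lie outside the class (1). The ground level of the Pauli operator with zero flux is studied in [10].

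The shape of Fermi curves at infinity is described in [8, 14] for potential operators, in [16] for small magnetic potentials, and in [2] for Dirac operators. A survey of periodic operators is given in [15].

To our knowledge, the question has remained open for $B\not\equiv 0$, even for operators that are finite-gap at all energies. We prove that no such operators exist, and we decide the case of two levels in both senses. The main observation is that at high energy a magnetic field traps waves in strips, and the trapped bands give closed contours on the Fermi curve.

Section 2 contains the definitions and statements. Theorems 1 and 2 are proved in Sections 3 and 4. The operator with two Fermi curves of finite genus is constructed in Section 5. The Appendix describes the Fermi curve at infinity in the form we need.

## 2 Main results

Let $\Lambda\subset\mathbb R^2$ be a lattice, $\mathbb T=\mathbb R^2/\Lambda$ and $\Lambda^*=\{\gamma:\gamma\cdot\Lambda\subset2\pi\mathbb Z\}$. Throughout, $A$ and $V$ are real, smooth and $\Lambda$-periodic. No smallness is assumed. For $k\in\mathbb C^2$ put
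$$L(k)=(-i\nabla+k-A)^2+V:\ H^2(\mathbb T)\to L^2(\mathbb T).$$
The Fermi curve at the energy $E\in\mathbb C$ is
$$F_E=\{k\in\mathbb C^2/\Lambda^*:\ L(k)-E\text{ is not invertible}\}.$$
Thus $k\in F_E$ if and only if $L\psi=E\psi$ has a nonzero solution with multipliers $e^{ik\cdot\omega}$, $\omega\in\Lambda$. By analytic Fredholm theory, this condition is locally one holomorphic equation in $(k,E)$. Let $g(E)\in\{0,1,\dots,\infty\}$ be the sum of the genera of the components of the normalization of $F_E$.

**Theorem 1.** *Let $B\not\equiv0$. Then $g(E)\to\infty$ as $E\to+\infty$ along the real axis. For every $N$, the set $\{E\in\mathbb C:g(E)\le N\}$ has no accumulation points in $\mathbb C$.*

**Corollary 1.** *If $F_E$ has finite genus for uncountably many $E$, in particular if $L$ is finite-gap at all energies, then $B\equiv0$ and $L$ is gauge equivalent to $-\Delta+V$.*

We turn to the second notion. Fix the following data:

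- a compact Riemann surface $\Gamma$, not necessarily connected;
- two points $P_\pm\in\Gamma$ with local parameters $k_\pm^{-1}$;
- a divisor $\mathcal D$ on $\Gamma\setminus\{P_\pm\}$;
- finitely many homogeneous linear conditions on Laurent coefficients at points of $\Gamma\setminus\{P_\pm\}$.

The conditions allow singular spectral curves, such as curves with glued points. Suppose that for $(z,w)$ outside a proper analytic subset of $\mathbb C^2$ there is exactly one meromorphic function $\psi(z,w,\cdot)$ on $\Gamma\setminus\{P_\pm\}$ that has poles bounded by $\mathcal D$, satisfies the conditions, and has expansions
$$\psi=e^{k_+z}\Big(1+\frac{\xi_1}{k_+}+\frac{\xi_2}{k_+^2}+\cdots\Big),\qquad \psi=e^{k_-w}\big(c+O(k_-^{-1})\big) \tag{2}$$
at $P_+$ and $P_-$. Suppose also that $c(z,w)\not\equiv0$.

The level $E$ is *algebro-geometric* if, for some such data, the functions $f(x,y)\,\psi(x+iy,x-iy,P)$ are annihilated by $L-E$ on a dense open subset of the plane. Here $f$ is smooth and nonvanishing on that subset and does not depend on $P$.

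**Theorem 2.** *If $B\not\equiv0$, then $L$ has at most one algebro-geometric level.*

For Fermi curves of finite genus the corresponding statement is false.

**Theorem 3.** *For every lattice with cells of area $1$ there is a smooth real periodic $A$ with $B\not\equiv0$ such that the Pauli operator $(-i\nabla-A)^2-B$ has the following property. The curve $F_0$ consists of two components of genus $0$, and $F_{4\pi}$ consists of two components of genus $1$.*

**Remark.** By Theorems 2 and 3, the two meanings of "finite-gap" differ in the presence of a magnetic field. We do not determine whether three Fermi curves can have finite genus when $B\not\equiv 0$.

A periodic gauge transformation does not change $F_E$, and adding a constant to $A$ translates $F_E$ by a real vector. So we assume that $A$ has zero mean. Put $z=x+iy$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. In the gauge $A=(-\varphi_y,\varphi_x)$, where $\varphi$ is periodic and $\Delta\varphi=B$, we have
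$$L-E=-4(D\bar D+U),\qquad U=\tfrac14(E-B-V), \tag{3}$$
where
$$D=e^{\varphi}\partial e^{-\varphi},\qquad \bar D=e^{-\varphi}\bar\partial e^{\varphi},\qquad [D,\bar D]=B/2 .$$

## 3 Proof of Theorem 1

### 3.1 The Fermi curve at infinity

Introduce the coordinates
$$a(k)=\tfrac i2(k_1-ik_2),\qquad b(k)=\tfrac i2(k_1+ik_2),$$
so that $e^{i(k_1x+k_2y)}=e^{az+b\bar z}$. Fix $\varepsilon>0$ such that $|\gamma|>20\varepsilon$ for all nonzero $\gamma\in\Lambda^*$. For a fixed basis $\gamma^1,\gamma^2$ of $\Lambda^*$ and an integer $R$, let
$$\Sigma=\{s_1\gamma^1+s_2\gamma^2:\ |s_1|,|s_2|<R+\tfrac12\}\subset\mathbb R^2 .$$

**Lemma 1.** *Let $\Omega\subset\mathbb C$ be a disc. For all sufficiently large $R$ and all $E\in\Omega$, the curve $F_E$ consists of the following parts.*

1. *Two sheets. The first is the graph of a holomorphic function $b=b(a,E)$, $|b|<\varepsilon$, over the complement of $a(\Sigma)$ with the discs $|a-a(\gamma)|<\varepsilon$, $\gamma\in\Lambda^*\setminus\Sigma$, removed. The second is described by exchanging $a$ and $b$.*
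2. *One neck for each $\gamma\in\Lambda^*\setminus\Sigma$, attached to each sheet along the boundary of one removed disc. There is a holomorphic function $d_\gamma$ on $\Omega$ such that the neck is an annulus if $d_\gamma(E)\ne0$, and a pair of discs crossing at one point if $d_\gamma(E)=0$.*
3. *A compact core, bounded uniformly in $E$, attached to the sheets along the two contours lying over $a(\partial\Sigma)$ and $b(\partial\Sigma)$.*

The proof is given in the Appendix. The function $\operatorname{Im}k_1$ is well defined on $\mathbb C^2/\Lambda^*$, and its level sets give a lower bound for the genus.

**Lemma 2.** *Suppose that the set $F_E\cap\{\operatorname{Im}k_1=\sigma\}$ contains $m$ disjoint nonempty subsets that are compact and relatively open. Then $g(E)\ge m-1$.*

*Proof.* Let $S$ be the normalization of $F_E$. Since $\mathbb C^2/\Lambda^*\cong(\mathbb C^*)^2$ contains no compact curves, every component of $S$ contains a sheet. Hence $\operatorname{Im}k_1$ is a harmonic function on $S$ that is nonconstant on every component.

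Its level set is a locally finite graph in which every vertex has degree at least $2$. A nonempty compact open subset of this graph contains a simple closed curve. So we obtain $m$ disjoint simple closed curves on which $\operatorname{Im}k_1=\sigma$.

Cut $S$ along these curves. By the maximum principle, none of the resulting pieces is relatively compact in $S$. Choose $R$ so that the curves lie over the core. The part of $S$ outside the core has at most two components, so there are at most two pieces. Each cut either increases the number of components by one or lowers the genus by one. Thus at least $m-1$ cuts lower the genus. ∎

### 3.2 Trapped modes

**Lemma 3.** *Let $B\not\equiv0$. After a rotation of the plane, there is $\sigma>0$ with the following property. For every $m$ and all sufficiently large $T>0$, the curve $F_{T^2}$ satisfies the hypothesis of Lemma 2.*

We reduce to one dimension along a lattice direction, an idea that goes back to [11] and, for magnetic fields, to [6]. We use the operator Rouché theorem [9]: if a holomorphic family of Fredholm operators on a closed rectangle is deformed continuously and stays invertible on the boundary, then the total multiplicity of its noninvertible points does not change.

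*Proof.* Some Fourier coefficient of $B$, with frequency $\gamma\neq0$, is nonzero. Rotate the plane so that $\gamma$ lies on the first axis. Then $\Lambda^*$ has a basis $(2\pi/\ell,0)$, $(s,\nu)$ with $\ell,\nu>0$, and $(0,2\pi/\nu)\in\Lambda$.

Let $\alpha(x)$ be the average of $A_2$ in $y$. It is $\ell$-periodic. It is nonconstant, because $\alpha'$ is the average of $B$ in $y$. By a periodic gauge transformation we arrange that
$$A=(\beta(x,y),\alpha(x)),$$
where $\beta$ has zero average in $y$.

Write $k=(\kappa,t)$, where $\operatorname{Im}\kappa=\sigma$ and $t=\tau+i\theta$. Put $p=-i\partial_x+\kappa$. Then $L(k)-T^2=M+G$, where
$$M=p^2+(-i\partial_y+t-\alpha)^2-T^2,\qquad G=-2\beta p+i\beta_x+\beta^2+V .$$
With a constant $C_G\ge1$ independent of $k$ and $T$, we have
$$\|Gu\|\le C_G\|u\|_p,\qquad\text{where }\ \|u\|_p^2=\|pu\|^2+\|u\|^2. \tag{4}$$

For $n\in\nu\mathbb Z$, let $\mathcal H_n\subset L^2(\mathbb T)$ be the subspace of functions $e^{iny}u(x)$. Here $u(x+\ell)=e^{is_n\ell}u(x)$ for a real number $s_n$. The operators $p$ and $M$ preserve these subspaces, and $M$ acts on $\mathcal H_n$ as
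$$M_n=p^2+w_n^2-T^2,\qquad w_n=n+t-\alpha(x).$$
Put $r_n=|n+\tau-\alpha(x)|$.

Let $\alpha_-<\alpha_+$ be the minimum and maximum of $\alpha$. There is $\delta\in(0,\nu)$, independent of $T$, such that $(T+\alpha_-,T+\alpha_+)$ contains a closed interval $J$ of length $\delta$ at distance at least $2\delta$ from the four progressions
$$\alpha_-\pm T+\nu\mathbb Z,\qquad \alpha_+\pm T+\nu\mathbb Z .$$
Then $|\max_xr_n-T|\ge2\delta$ for all $n$ and all $\tau\in J$. We call the index $n$

- *open* if $r_n\le T-2\delta$ for all $x$ and all $\tau\in J$;
- *closed* if $r_n\ge T+\delta$ for all $x$ and all $\tau\in J$;
- *resonant* otherwise.

For resonant $n$ and every $\tau\in J$ we have
$$\max_xr_n\ge T+2\delta,\qquad |r_n-T|\le C. \tag{5}$$
The number of resonant indices is bounded independently of $T$, and $n=0$ is resonant. From now on $t$ lies in the rectangle
$$\mathcal R=\{\tau\in J,\ |\theta|\le T^{-1/2}\}.$$

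We need three estimates, all uniform in $\operatorname{Re}\kappa$.

**Lemma 4.** *There is $\sigma>0$ such that, for all large $T$, all $t\in\mathcal R$ and all nonresonant $n$,*
$$2C_G\|u\|_p\le\|M_nu\| .$$

We fix this $\sigma$.

**Lemma 5.** *For every $m$ there is $C_m$ such that, for all large $T$, the rectangle $\mathcal R$ contains disjoint closed rectangles $\mathcal R_1,\dots,\mathcal R_m$, independent of $\kappa$, with the following properties:*

1. *$\|M_n^{-1}\|\le C_mT^{-1/2}$ for resonant $n$ and $t\in\partial\mathcal R_j$;*
2. *for every $\kappa$, the operator $M_0$ is noninvertible at some $t\in\mathcal R_j$.*

The operator $M$ is Fredholm of index zero. By Lemmas 4 and 5, it is invertible for $t\in\partial\mathcal R_j$. Put $X=GM^{-1}$, and let $\Pi$ be the orthogonal projection onto the sum of the resonant spaces $\mathcal H_n$.

**Lemma 6.** *For fixed $m$ and $t\in\partial\mathcal R_j$, we have $\|X^2\Pi\|=O(T^{-1/4})$.*

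These three lemmas are proved in Subsection 3.4.

By (4) and Lemma 4, $\|X(1-\Pi)\|\le\frac12$. For $0\le\lambda\le1$,
$$(1+\lambda X)(1-\lambda X\Pi)=1+\lambda X(1-\Pi)-\lambda^2X^2\Pi .$$
By Lemma 6, the right-hand side is invertible for large $T$. Hence $M+\lambda G=(1+\lambda X)M$ is surjective for $t\in\partial\mathcal R_j$. It has index zero, so it is invertible.

By Rouché's theorem and Lemma 5(2), for every $\kappa$ the operator $M+G$ is noninvertible somewhere inside $\mathcal R_j$. Consequently, the sets
$$\{k\in F_{T^2}:\ \operatorname{Im}k_1=\sigma,\ k_2\in\mathcal R_j+\nu\mathbb Z\},\qquad j=1,\dots,m,$$
are nonempty. They are compact, and they are disjoint because $\delta<\nu$. They are open in the level set because $M+G$ is invertible over $\partial\mathcal R_j$. ∎

### 3.3 End of the proof

Lemmas 2 and 3 show that $g(E)\to\infty$ as $E\to+\infty$.

Suppose that $\{E:g(E)\le N\}$ has an accumulation point, and let $\Omega$ be any disc containing this point. If $N+2$ necks are annuli, then $g(E)\ge N+1$. Hence at most $N+1$ of the functions $d_\gamma$ are not identically zero. After increasing $R$, we may assume that all of them vanish identically. Then the normalization of $F_E$ outside the core consists of two punctured discs, and $g(E)$ is the genus of the normalized core.

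The cores form a complex surface with boundary that is proper over $\Omega$. Near the boundary this surface is smooth, and $E$ is a submersion on it and on its boundary. Resolve the singularities of the surface. The function $E$ is nonconstant on each component, so by properness its critical values form a discrete subset of $\Omega$.

Outside a possibly larger discrete set, the fibres of $E$ are the normalized cores. They are diffeomorphic by Ehresmann's theorem. Thus $g(E)$ equals a finite constant outside a discrete subset of $\Omega$.

This constant does not change when $\Omega$ is enlarged. So $g$ is bounded outside a countable subset of $\mathbb C$, which contradicts $g(E)\to\infty$. This proves Theorem 1, and Corollary 1 follows at once.

### 3.4 Proofs of the estimates

*Proof of Lemma 4.* Let $n$ be open and put $q=T^2-r_n^2$. Then $q\ge2\delta T$ and $|q'|\le Cq$. The equation $M_nu=f$ can be written as
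$$p^2u=qu+\tilde f,\qquad |\tilde f|\le|f|+3\sqrt T\,|u| .$$
The function $\mathcal E=|pu|^2+q|u|^2$ is $\ell$-periodic. Since $\partial_x=i(p-\kappa)$,
$$\mathcal E'=2\sigma\mathcal E+q'|u|^2-2\operatorname{Im}\big(\overline{pu}\,\tilde f\big).$$
Integrating over a period, we obtain
$$2\sigma\int\mathcal E\le C\int\mathcal E+2\|f\|\Big(\int\mathcal E\Big)^{1/2},$$
where $C$ does not depend on $\sigma$, $n$ or $T$. For $\sigma\ge C$ and $2\delta T\ge1$, this gives $\|u\|_p\le2\|f\|/\sigma$. We take $\sigma=\max(C,4C_G)$.

Let $n$ be closed. We have $\operatorname{Re}\langle p^2u,u\rangle=\|pu\|^2-2\sigma^2\|u\|^2$. Hence, for large $T$,
$$\operatorname{Re}\langle M_nu,u\rangle\ge\|pu\|^2+\delta T\|u\|^2 .$$
Therefore $\|u\|_p\le CT^{-1/2}\|M_nu\|$. ∎

*Proof of Lemma 5.* We first prove both statements for the operators
$$N_n(t)=-\partial_x^2+w_n^2-T^2$$
on $\ell$-periodic functions, where $n$ is resonant. By (5), $\operatorname{Re}w_n$ has constant sign and $T/2\le r_n\le2T$.

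For $\tau\in J$, the operator $N_n(\tau)$ is self-adjoint. Its ordered eigenvalues satisfy $\mu_l(\tau)\ge C^{-1}l^2-CT$, so only $O(\sqrt T)$ of them ever enter $[-T,T]$. By the min-max principle, each is monotone in $\tau$, and
$$|\mu_l(\tau)-\mu_l(\tau')|\ge T|\tau-\tau'| .$$

Let $0<\eta<1$. Call $\tau$ *good* if no resonant $N_n(\tau)$ has an eigenvalue in $(-\eta\sqrt T,\eta\sqrt T)$. The points of $J$ that are not good form a set of measure at most $C\eta$. Divide $J$ into $3m$ equal intervals, and choose $\eta$ so small that the interior of each contains a good point. Take such points $\tau_j'$ and $\tau_j''$ in the intervals with numbers $3j-2$ and $3j$. Put
$$\mathcal R_j=\{\tau_j'\le\tau\le\tau_j'',\ |\theta|\le T^{-1/2}\}.$$
We have
$$|\operatorname{Im}\langle N_n(t)u,u\rangle|\ge T|\theta|\,\|u\|^2,\qquad \|N_n(t)-N_n(\tau)\|\le5T|\theta| .$$
Use the first inequality when $|\theta|\ge\eta/(10\sqrt T)$ and the second otherwise. This gives
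$$\|N_n(t)^{-1}\|\le\frac{10}{\eta\sqrt T},\qquad t\in\partial\mathcal R_j. \tag{6}$$

For real $t=\tau$, the potential of $N_0$ is $2T(\rho-\alpha)+O(1)$, where $\rho=\tau-T$. By the semiclassical Weyl law, the number of negative eigenvalues of $N_0(\tau)$ is
$$\frac{\sqrt{2T}}\pi\int_0^\ell(\alpha(x)-\rho)_+^{1/2}\,dx+o(\sqrt T),$$
uniformly in $\rho\in[\alpha_-,\alpha_+]$. The integral is continuous and strictly decreasing in $\rho$, and $\tau_j''-\tau_j'\ge\delta/(3m)$. So for large $T$, an eigenvalue of $N_0(\tau)$ crosses zero between $\tau_j'$ and $\tau_j''$.

We now pass to $M_n$ by moving the quasimomentum into the potential barrier. This is a variant of the Combes–Thomas argument [3]. By (5), we have $r_n\ge T+\delta$ on a fixed neighbourhood $I$ of a point of minimum or maximum of $\alpha$. Choose smooth functions $\chi_0,\chi$ on $\mathbb R/\ell\mathbb Z$, supported in $I$, such that $\chi_0$ has mean $1$, $0\le\chi\le1$, and $\chi=1$ near the support of $\chi_0$.

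The operator $M_n$ is unitarily equivalent to $(-i\partial_x+\kappa')^2+w_n^2-T^2$ on periodic functions. Here $\kappa'\equiv\kappa+s_n$ modulo $2\pi/\ell$, and we may take $\kappa'$ bounded. Conjugate by the periodic function $\exp\big(i\kappa'\int_0^x(1-\chi_0)\big)$, which is bounded together with its inverse. We obtain
$$(-i\partial_x+\kappa'\chi_0)^2+w_n^2-T^2=N_n+S,$$
where $S$ is a first-order operator with bounded coefficients supported in the support of $\chi_0$.

Taking the real part of $\langle N_nu,\chi^2u\rangle$ gives
$$\|(\chi u)'\|^2+\delta T\|\chi u\|^2\le\|N_nu\|\,\|\chi u\|+C\|u\|^2 .$$
Hence $\|Su\|\le C(T^{-1/2}\|N_nu\|+\|u\|)$. By (6), $\|SN_n^{-1}\|=O(T^{-1/2})$ on $\partial\mathcal R_j$. This proves statement 1. Statement 2 follows from Rouché's theorem applied to $N_0+\lambda S$, $0\le\lambda\le1$. ∎

*Proof of Lemma 6.* Let $n$ be resonant, $f\in\mathcal H_n$ and $u=M_n^{-1}f$. The operator $p$ is normal, and $|w_n^2-T^2|\le CT$. So Lemma 5 gives
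$$\|u\|\le CT^{-1/2}\|f\|,\qquad \|p^2u\|\le CT^{1/2}\|f\|,\qquad \|pu\|\le C\|f\|. \tag{7}$$
Together with Lemma 4, this shows that $\|X\|\le C$.

The number of resonant indices is bounded, so it suffices to estimate $X^2f$ for $f\in\mathcal H_n$ with $\|f\|=1$. Split $f=f_1+f_2$, where $f_1$ contains the Fourier modes with $|p|\le T^{3/4}$. Below, $O(\cdot)$ refers to the $L^2$ norm.

For $u_2=p^{-2}f_2$ we have $Mu_2=f_2+(w_n^2-T^2)u_2$. Therefore
$$Xf_2=Gu_2-X(w_n^2-T^2)u_2=O(T^{-1/2}).$$

Now let $u=M_n^{-1}f_1$ and $u_1=pu$. The commutator $[M_n,p]$ is multiplication by a function of size $O(T)$. By (7),
$$u_1=O(1),\qquad pu_1=O(T^{1/2}),\qquad Mu_1=pf_1+[M_n,p]u=O(T^{3/4}).$$
Since $\beta$ has zero average in $y$, there is a smooth periodic $\tilde\beta$ with $-i\tilde\beta_y=\beta$. Then
$$M(\tilde\beta u_1)=\tilde\beta Mu_1+[p^2,\tilde\beta]u_1+2\beta w_nu_1-\tilde\beta_{yy}u_1=2(n+t)\beta u_1+O(T^{3/4}).$$
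Put $v=-\tilde\beta u_1/(n+t)$. Since $|n+t|\ge T/2$,
$$Mv=Gu+O(T^{-1/4}),\qquad Gv=O(T^{-1/2}).$$
Consequently,
$$X^2f_1=XGu=XMv+O(T^{-1/4})=Gv+O(T^{-1/4})=O(T^{-1/4}).\qquad∎$$

## 4 Proof of Theorem 2

We compare the complex singularities at two levels. The use of poles of potentials as obstructions to integrability is known from [1].

Let $\mathcal K$ be the field of quotients of entire functions of finite order on $\mathbb C^2$. The coefficients in (2) belong to $\mathcal K$. To see this, enlarge $\mathcal D$ and compensate by additional linear conditions. By the standard construction of Baker–Akhiezer functions [5, 12], on each component of $\Gamma$ the function $\psi$ is a linear combination of finitely many expressions
$$r(P)\,e^{z\Omega_+(P)+w\Omega_-(P)}\,\frac{\Theta(\mathcal A(P)+zU_++wU_-+Z)}{\Theta(\mathcal A(P)+Z)} .$$
Here $r$ is a meromorphic function, $\Omega_\pm$ are Abelian integrals, $\mathcal A$ is the Abel map, $\Theta$ is the theta function, and $U_\pm,Z$ are constant vectors. The Laurent coefficients of these expressions, with the exponentials in (2) removed at $P_\pm$, are entire of order at most $2$ in $(z,w)$. The conditions and the normalization form a linear system over $\mathcal K$, and the claim follows from Cramer's rule.

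Let $E$ be an algebro-geometric level. Conjugating (3) by $f$, we obtain
$$\big((\partial+h)(\bar\partial+h_0)+U\big)\psi=0,\qquad \partial h_0-\bar\partial h=B/2 .$$
Substitute (2). The terms of order $k_+$ give $h_0=0$. The terms of orders $k_+^0$, $k_+^{-1}$ and $k_-$ then give
$$U=-\partial_w\xi_1,\qquad hU=\partial_w\big(\xi_2+\partial_z\xi_1-\tfrac12\xi_1^2\big),\qquad h=-\partial_z\log c. \tag{8}$$
In particular, $U$, $h$ and
$$B=-2\partial_wh=2\partial_z\partial_w\log c \tag{9}$$
extend meromorphically to $\mathbb C^2$. Identities between meromorphic functions that hold for $w=\bar z$ hold on all of $\mathbb C^2$.

Suppose that $\tilde E\ne E$ is a second algebro-geometric level, and mark its coefficients by a tilde. Then $\tilde U=U+e$, where $e=(\tilde E-E)/4\ne0$. By (9), $\tilde h=h+q(z)$ with $q$ independent of $w$. Hence
$$eh=\tilde h\tilde U-hU-qU-eq .$$
By (8), every term on the right is the $w$-derivative of a meromorphic function. So $h$ has no residues as a function of $w$.

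Suppose that the divisor of $c$ has a component that is not a line $z=\mathrm{const}$ or $w=\mathrm{const}$. Near a generic point, this component has the form $w=\phi(z)$ with $\phi'\neq0$. If $j\ne0$ is its multiplicity, then
$$h=\frac{j\,\phi'(z)}{w-\phi(z)}+\text{a holomorphic function}.$$
This has a nonzero residue, which is impossible. So the divisor of $c$ consists of such lines. For generic $(z_0,w_0)$, the function
$$\frac{c(z,w)\,c(z_0,w_0)}{c(z,w_0)\,c(z_0,w)}$$
is therefore entire and has no zeros. It belongs to $\mathcal K$, so it has finite order and is the exponential of a polynomial.

By (9), $B$ is a polynomial. Since $B$ is periodic with zero mean, $B\equiv0$. This proves Theorem 2.

## 5 An operator with two Fermi curves of finite genus

In this section we prove Theorem 3. We use the equation of a quasi-cyclic Laplace chain of length two from [17]. There its solution is positive, which forces a nonzero flux. Here we let the solution vanish at the lattice points, and this makes zero flux possible.

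### 5.1 The magnetic field

Let $\mathbb T$ have area $1$. We use the following theorem, proved in [4] for positive weights and in [19] for nonnegative ones.

*Let $\vartheta\ge0$, $\vartheta\not\equiv0$, be a smooth function on the flat torus $\mathbb T$ such that $\Delta\log\vartheta+8\pi>0$ at its points of maximum. Then there is a smooth solution of*
$$\Delta v=8\pi-8\pi\vartheta e^v .$$

Take $\vartheta=e^{-4\pi\mathcal G}$, where $\mathcal G$ is the Green function, $-\Delta\mathcal G=\delta_0-1$. Near $0$, this weight is $|z|^2$ times a smooth positive function. Elsewhere on $\mathbb T$ it is positive and $\Delta\log\vartheta=-4\pi$. So the theorem applies. The function $W=\pi\vartheta e^v$ has mean $\pi$ and satisfies
$$\partial\bar\partial\log W+2W-\pi=0\qquad\text{outside }\Lambda. \tag{10}$$

Put $B=2(W-\pi)$. This field is smooth and has zero mean. It attains its minimum only on $\Lambda$, so it is nonzero and is not a function of one linear variable. Define $\varphi$ and $A$ as in Section 2. The Pauli operator is $L=-4D\bar D$. It is self-adjoint, so for real $E$ the curve $F_E$ is invariant under $k\mapsto\bar k$.

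### 5.2 The two Fermi curves

A nonzero meromorphic Floquet function has equally many zeros and poles on $\mathbb T$, because its logarithmic derivative is elliptic. If it has no poles, it is a multiple of an exponential.

Let $\psi\neq0$ be a Floquet solution with $E=0$. Either $e^\varphi\psi$ is holomorphic, or $e^{-\varphi}\bar D\psi$ is nonzero and antiholomorphic. So $F_0$ is contained in the images of the lines $b=0$ and $a=0$. The solutions $e^{az-\varphi}$ and the symmetry $k\mapsto\bar k$ show that it equals their union.

Now let $E=4\pi$. The equation is $\bar DD\psi+W\psi=0$. Put
$$Y=e^{\varphi}D\psi,\qquad N=We^{2\varphi},\qquad f=\partial Y-(\partial\log N)Y .$$
Then $\bar\partial Y=-We^\varphi\psi$, so $Y\not\equiv0$. Outside $\Lambda$ we have
$$\partial\bar\partial Y=(\partial\log N)\bar\partial Y-WY .$$
By (10), it follows that
$$\bar\partial f=-(W+\partial\bar\partial\log N)Y=-(2W-\pi+\partial\bar\partial\log W)Y=0 .$$

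Near $0$ write $N=|z|^2e^{u}$ with $u$ smooth and real, and put $c_0=\partial u(0)$. This number does not depend on $\psi$. Since $\bar\partial Y=O(|z|^2)$, we have $Y=Y_0+Y_1z+O(|z|^2)$ and $\partial Y=Y_1+O(|z|)$. Therefore
$$f=-Y_0\Big(\frac1z+c_0\Big)+O(z). \tag{11}$$
There are two cases.

**a)** $f\not\equiv0$. Then $Y_0\ne0$, since otherwise $f$ would have a zero and no poles. So $f$ has exactly one zero $\lambda\in\mathbb T\setminus\{0\}$. By (11), $f$ is proportional to
$$\Phi_{\lambda,c_0}(z)=\frac{\sigma(\lambda-z)}{\sigma(\lambda)\sigma(z)}\,e^{(\zeta(\lambda)+c_0)z},$$
where $\sigma$ and $\zeta$ now denote the Weierstrass functions (compare [13]). Thus the multipliers of $\psi$ are
$$\mu_{\lambda,c_0}(\omega)=\exp\big((\zeta(\lambda)+c_0)\omega-\eta(\omega)\lambda\big),\qquad \eta(\omega)=\zeta(z+\omega)-\zeta(z).$$

The map $\lambda\mapsto\mu_{\lambda,c_0}$ is holomorphic and proper on $\mathbb T\setminus\{0\}$. It is injective, because an elliptic function cannot have exactly one simple pole. Its image is therefore an irreducible curve $\mathcal C$ of genus $1$.

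**b)** $f\equiv0$. Then $Y=N\overline{f_1}$, where $f_1\not\equiv 0$ is holomorphic outside $\Lambda$. Since $Y$ is continuous, $f_1=r/z+r_0+O(z)$. This gives
$$\bar\partial Y=e^{u}z\,(\overline{c_0r}+\overline{r_0})+O(|z|^2),$$
so $r_0=-c_0r$. As in case a), $f_1$ is proportional to some $\Phi_{\lambda,-c_0}$. The multipliers of $\psi$ are
$$\overline{\mu_{\lambda,-c_0}}=1/\overline{\mu_{-\lambda,c_0}} .$$
They lie on the image $\overline{\mathcal C}$ of $\mathcal C$ under $k\mapsto\bar k$.

Hence $F_{4\pi}\subset\mathcal C\cup\overline{\mathcal C}$. The curve $F_{4\pi}$ is nonempty by Lemma 1, and it is invariant under conjugation. So it equals this union. The two components are different: at their only ends, $\mathcal C$ approaches the line $b=0$ and $\overline{\mathcal C}$ approaches the line $a=0$. This proves Theorem 3.

## Appendix A. Proof of Lemma 1

We use the Lyapunov–Schmidt reduction for Dirac operators; compare [2]. Let $\psi$ be periodic and put $u=e^\varphi\psi$, $v=e^{-\varphi}(\bar D+b)\psi$. By (3), the equation $L(k)\psi=E\psi$ is equivalent to $(\mathcal L_0-Q)(u,v)^\top=0$, where
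$$\mathcal L_0=\begin{pmatrix}\bar\partial+b&0\\0&\partial+a\end{pmatrix},\qquad Q=\begin{pmatrix}0&e^{2\varphi}\\-Ue^{-2\varphi}&0\end{pmatrix}.$$
On the Fourier mode $e_\gamma$ with frequency $\gamma$, the diagonal entries of $\mathcal L_0$ act as $b(k+\gamma)$ and $a(k+\gamma)$.

Choose $\gamma',\gamma''\in\Lambda^*$ such that $b'=b(k+\gamma')$ and $a'=a(k+\gamma'')$ lie in the $\varepsilon$-neighbourhoods of the Voronoi cells of $0$ in the lattices $b(\Lambda^*)$ and $a(\Lambda^*)$. Since $|a+\bar b|=|\operatorname{Im}k|$, we have
$$\tfrac12|\gamma'-\gamma''|=|\operatorname{Im}k|+O(1).$$

Let $\Pi_0$ be the orthogonal projection onto the span of $(e_{\gamma'},0)$ and $(0,e_{\gamma''})$. Let $K$ be the inverse of $\mathcal L_0$ on the orthogonal complement, extended by zero. The diagonal entries of $K$ and $\Pi_0$ are Fourier multipliers bounded by
$$\frac{C}{1+|\gamma-\gamma'|}\qquad\text{and}\qquad\frac{C}{1+|\gamma-\gamma''|}.$$

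Up to an arbitrarily small error in norm, we may truncate these multipliers to neighbourhoods of $\gamma'$ and $\gamma''$ of fixed size. Since $Q$ is off-diagonal, the products $KQK$, $\Pi_0QK$ and $\Pi_0Q\Pi_0$ then involve only Fourier coefficients of $Q$ near $\pm(\gamma'-\gamma'')$. Hence the norms of all three products tend to $0$ as $|\operatorname{Im}k|\to\infty$, uniformly in $E\in\Omega$.

In particular, $(KQ)^2\to0$, so $1-KQ$ has a uniformly bounded inverse. The condition $k\in F_E$ becomes the vanishing of the $2\times2$ determinant
$$\mathcal F=\det\big(\Pi_0\mathcal L_0\Pi_0-\Pi_0Q(1-KQ)^{-1}\Pi_0\big).$$
The second term equals $\Pi_0Q\Pi_0+\Pi_0QKQ(1-KQ)^{-1}\Pi_0$, so it tends to $0$. Thus $\mathcal F$ is holomorphic in $(a',b',E)$, and uniformly
$$\mathcal F=a'b'+o(1).$$

For large $|\operatorname{Im}k|$ there are three cases.

- If $|a'|\ge\varepsilon$ and $|b'|\ge\varepsilon$, then $\mathcal F\neq0$.
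- If $|a'|\ge\varepsilon$, then by Rouché's theorem $\mathcal F$ has exactly one zero with $|b'|<\varepsilon$. This zero is simple and tends to $0$. This gives the first sheet, and exchanging $a'$ and $b'$ gives the second.
- On the bidisc $|a'|,|b'|\le\varepsilon$, the function $\mathcal F$ has a unique critical point. It is nondegenerate and depends holomorphically on $E$. Let $d_\gamma(E)$ be the critical value, where $\gamma=\gamma'-\gamma''$. By the holomorphic Morse lemma, $\mathcal F=\tilde a\tilde b+d_\gamma(E)$ in coordinates close to $a',b'$. This gives the neck.

Take $R$ so large that these descriptions hold over the complements of $a(\Sigma)$ and $b(\Sigma)$. On the remaining part of $F_E$, the quantity $|\operatorname{Im}k|$ is bounded uniformly in $E\in\Omega$. This part is the core. ∎

## References

[1] Berest Yu.Yu., Veselov A.P., On the structure of singularities of integrable Schrödinger operators, *Lett. Math. Phys.* **52** (2000).

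[2] Bohle C., Pedit F., Pinkall U., The spectral curve of a quaternionic holomorphic line bundle over a 2-torus, *Manuscripta Math.* **130** (2009).

[3] Combes J.M., Thomas L., Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* **34** (1973).

[4] Ding W., Jost J., Li J., Wang G., The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, *Asian J. Math.* **1** (1997).

[5] Dubrovin B.A., Krichever I.M., Novikov S.P., The Schrödinger equation in a periodic field and Riemann surfaces, *Dokl. Akad. Nauk SSSR* **229** (1976).

[6] Eskin G., Inverse spectral problem for the Schrödinger equation with periodic vector potential, *Comm. Math. Phys.* **125** (1989).

[7] Feldman J., Knörrer H., Trubowitz E., There is no two-dimensional analogue of Lamé's equation, *Math. Ann.* **294** (1992).

[8] Feldman J., Knörrer H., Trubowitz E., *Riemann surfaces of infinite genus*, CRM Monograph Series, Vol. 20, Amer. Math. Soc., 2003.

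[9] Gohberg I.C., Sigal E.I., An operator generalization of the logarithmic residue theorem and the theorem of Rouché, *Math. USSR Sb.* **13** (1971).

[10] Grinevich P.G., Mironov A.E., Novikov S.P., On the ground level of purely magnetic algebro-geometric 2D Pauli operator (spin 1/2), arXiv:1004.1157.

[11] Knörrer H., Trubowitz E., A directional compactification of the complex Bloch variety, *Comment. Math. Helv.* **65** (1990).

[12] Krichever I.M., Methods of algebraic geometry in the theory of non-linear equations, *Russian Math. Surveys* **32** (1977), no. 6.

[13] Krichever I.M., Elliptic solutions of the Kadomtsev–Petviashvili equation and integrable systems of particles, *Funct. Anal. Appl.* **14** (1980).

[14] Krichever I.M., Spectral theory of two-dimensional periodic operators and its applications, *Russian Math. Surveys* **44** (1989), no. 2.

[15] Kuchment P., An overview of periodic elliptic operators, *Bull. Amer. Math. Soc.* **53** (2016).

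[16] de Oliveira G., Asymptotics for Fermi curves: small magnetic potential, *Rev. Math. Phys.* **22** (2010).

[17] Novikov S.P., Veselov A.P., Exactly solvable two-dimensional Schrödinger operators and Laplace transformations, *Amer. Math. Soc. Transl. Ser. 2* **179** (1997), arXiv:math-ph/0003008.

[18] Taimanov I.A., On two-dimensional finite-gap potential Schrödinger and Dirac operators with singular spectral curves, arXiv:math-ph/0212026.

[19] Yang Y., Zhu X., A remark on a result of Ding–Jost–Li–Wang, *Proc. Amer. Math. Soc.* **145** (2017).
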